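# A short proof of the Granville–Smith–Walker bounds for iterated sumsets

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a finite set $A\subset\mathbb Z^d$, the sumset $NA$ has a predictable structure and size once $N$ passes certain thresholds. We give a short, self-contained proof of the bounds of Granville, Smith and Walker for these thresholds. The idea is to choose the integer representation of a point that is nearest to a given real one. The argument also improves each of their bounds.

## 1. Introduction

Let $d\ge1$, and let $A\subset\mathbb Z^d$ be a finite set not contained in an affine hyperplane. Let $H$ be its convex hull and $E\subseteq A$ the set of vertices of $H$. For a positive integer $N$, let $NA$ be the set of sums of $N$ elements of $A$, with repetition allowed. Put

$$V=d!\operatorname{Vol}(H),\qquad \Delta=\max_{a_0,\dots,a_d\in A}|\det(a_1-a_0,\dots,a_d-a_0)|,$$

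and write $r_B=|B|-d-1$ for $B\subseteq A$. In [7], $\Delta$ is denoted $\operatorname{Vol}^{\dagger,\max}(H(A))$.

For each facet $F$ of $H$, let $g_F$ be an affine function that vanishes on $F$ and is positive on $H\setminus F$. For $B=A$ or $B=E$, put

$$\kappa(B)=\max\{g_F(a)/g_F(b):\ F\text{ a facet of }H,\ \ a,b\in B\setminus F\}.$$

Clearly $1\le\kappa(E)\le\kappa(A)$.

For finite $X\subset\mathbb Z^d$, let $\mathcal P(X)$ be the set of nonnegative integer combinations of $X$. Let $\mathcal E(X)$ be the set of lattice points that lie in the real cone generated by $X$ but not in $\mathcal P(X)$. The predicted form of $NA$ is

$$S_N=(NH\cap\mathbb Z^d)\setminus\bigcup_{b\in E}\bigl(Nb-\mathcal E(b-A)\bigr).$$

If $v\in NH$, then $Nb-v$ lies in the cone generated by $b-A$. Hence

$$S_N=\{v\in NH\cap\mathbb Z^d:\ Nb-v\in\mathcal P(b-A)\text{ for every }b\in E\},\tag{1}$$

and in particular $NA\subseteq S_N$.

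We write $N_{\rm Str}(A)\le T$ if $NA=S_N$ for all $N\ge T$. We write $N_{\rm Kh}(A)\le T$ if a single rational polynomial of degree at most $d$ gives $|NA|$ for all $N\ge T$.

### Previous results

Nathanson [12] proved that both thresholds are finite when $d=1$. In general, finiteness is due to Khovanskii [9] for $N_{\rm Kh}$ and to Granville and Shakan [5] for $N_{\rm Str}$. Strong bounds are known when $d=1$ [8, 11] and when $H$ is a simplex [3, 6].

Granville, Shakan and Walker [6] gave the first effective bounds for arbitrary $A$. Granville, Smith and Walker [7] improved these greatly. Their main theorem states that if $0\in E$ and $A$ generates $\mathbb Z^d$, then

$$N_{\rm Str}(A)\le(d+1)\,\kappa(A)\,r_A\Delta
\quad\text{and}\quad
N_{\rm Str}(A)\le(d+1)\,\kappa(A)\,(V+r_E\Delta).\tag{2}$$

Following Sturmfels [14, Chapter 4], they also proved

$$N_{\rm Kh}(A)\le|A|^2\Delta-|A|+1.\tag{3}$$

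I know of no later simplification of their proofs.

### What is new

The main contribution is a short proof of the following theorem. It implies both bounds in (2), since $1\le\kappa(E)\le\kappa(A)$.

**Theorem 1.** *We have*

$$\text{(a)}\quad N_{\rm Str}(A)\le(d+1)\,r_A\Delta,$$

$$\text{(b)}\quad N_{\rm Str}(A)\le(d+1)\bigl(\kappa(E)(V-1)+r_E\Delta\bigr).$$

The proof of (2) in [7] uses nine lemmas. Its core is a normal form: every element of $\mathcal P(A)$ is a bounded part plus a sum of points from a single facet. That normal form is obtained from a geometric reduction step, a double minimisation and a three-case analysis.

We need no normal form. A point of $S_N$ has a nonnegative real representation with one large coefficient. It also has integer representations that are nonnegative except possibly at that coefficient. We show that the nearest of these to the real representation is nonnegative everywhere. Part (a) then involves no facets, which is why $\kappa$ disappears from it.

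The rounding argument in Section 2 is the proximity argument of Cook, Gerards, Schrijver and Tardos [2] from integer programming. We prove it in full; the new point is its application to $S_N$. The pigeonhole step in part (b) follows [3, 6, 7] and is also proved here.

Sections 2 and 3 contain the whole proof of Theorem 1. Section 4 gives two by-products: a sharper form of (3), and a bound for $N_{\rm Str}(A)$ that is nearly linear in $V$.

## 2. Rounding

For $a\in A$, write $\hat a=(a,1)\in\mathbb Z^{d+1}$. Then $\Delta$ is the largest absolute value of a determinant formed from $d+1$ of these vectors. We call $B\subseteq A$ *independent*, *spanning* or a *basis* if the vectors $\hat a$, $a\in B$, have that property in $\mathbb R^{d+1}$. Let $C(B)$ be the real cone they generate.

A *representation* of $x\in\mathbb R^{d+1}$ on $B$ is a vector $c\in\mathbb R^B$ with $\sum_a c_a\hat a=x$. We extend such vectors by zero when convenient. A *relation* is a representation of $0$. Note that $v\in NA$ exactly when $(v,N)$ has a nonnegative integer representation on $A$.

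A vector lies *between* two others if each of its coordinates lies weakly between their corresponding coordinates.

**Lemma 2.** *Let $B\subseteq A$ be spanning, and let $w$ be a real relation on $B$ with $\|w\|_\infty>r_B\Delta$. Then some integer relation other than $0$ and $w$ lies between $0$ and $w$.*

*Proof.* We use induction on $r_B$. If $r_B=0$, there is no nonzero relation and nothing to prove.

Consider the nonzero relations whose nonzero coordinates have the same signs as the corresponding coordinates of $w$. Choose one, $u$, with minimal support $S$. Every proper subset of $S$ is independent. Otherwise, take a nonzero relation $u'$ on such a subset, and let $\theta$ be a ratio $u_a/u'_a$ of least absolute value. Then $u-\theta u'$ is nonzero, obeys the sign condition and has smaller support.

Fix $s\in S$ and extend $S\setminus\{s\}$ to a basis $T\subseteq B$. The relations on $T\cup\{s\}$ form a line containing $u$. By Cramer's rule, this line is spanned by a vector of signed $(d+1)\times(d+1)$ determinants of the vectors $\hat a$. After a positive rescaling, $u$ is therefore integral with $\|u\|_\infty\le\Delta$.

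Let $\lambda=\min_{a\in S}w_a/u_a>0$, attained at $a_0$. If $\lambda>1$, then $u$ is the required relation. If $\lambda\le1$, then $w'=w-\lambda u$ lies between $0$ and $w$, vanishes at $a_0$, and satisfies $\|w'\|_\infty>(r_B-1)\Delta$. The set $B\setminus\{a_0\}$ is still spanning, because $u_{a_0}\ne0$. Induction gives a nonzero integer relation between $0$ and $w'$, hence between $0$ and $w$. It differs from $w$ at $a_0$. ∎

Call a representation *$b$-admissible* if its coordinates are integers and are nonnegative except possibly at $b$.

**Lemma 3.** *Let $B\subseteq A$ be spanning and let $b\in B$. Suppose that $x$ has a $b$-admissible representation on $B$, and that $x-t\hat b\in C(B)$ for some $t\ge r_B\Delta$. Then $x$ has a nonnegative integer representation on $B$.*

*Proof.* By hypothesis, $x$ has a real representation $c\ge0$ on $B$ with $c_b\ge r_B\Delta$. Let $z$ be a $b$-admissible representation of $x$ on $B$ at least Euclidean distance from $c$.

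If $z_b<0$, then the relation $c-z$ satisfies $\|c-z\|_\infty>r_B\Delta$. Lemma 2 gives a nonzero integer relation $u$ such that $z+u$ lies between $z$ and $c$. Then $z+u$ is $b$-admissible and strictly closer to $c$, a contradiction. Hence $z\ge0$. ∎

## 3. Proof of Theorem 1

Cut $H$ into $d$-simplices with disjoint interiors and vertices in $E$. (This is standard [1, Theorem 3.1]: fix a vertex, cut up the facets not containing it by induction on dimension, and join the pieces to that vertex.) We name each simplex by its vertex set $\sigma$.

Let $v\in S_N$, and put $x=(v,N)$ and $t=N/(d+1)$. We must find a nonnegative integer representation of $x$.

The point $v/N$ lies in one of the simplices, say $\sigma_0$. So $x$ has a nonnegative representation on $\sigma_0$ whose $d+1$ coefficients sum to $N$. A vertex $b\in\sigma_0$ with the largest coefficient satisfies

$$x-t\hat b\in C(\sigma_0)\subseteq C(E)=C(A).\tag{4}$$

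By (1), we have $Nb-v=\sum_{a\ne b}z_a(b-a)$ for some integers $z_a\ge0$. Setting $z_b=N-\sum_{a\ne b}z_a$ gives a $b$-admissible representation of $x$ on $A$.

**Part (a).** If $t\ge r_A\Delta$, then Lemma 3 with $B=A$ gives $v\in NA$.

**Part (b).** Suppose that $t\ge\kappa(E)(V-1)+r_E\Delta$. Choose a $b$-admissible representation $z$ of $x$ that minimises the number $m=\sum_{a\notin E}z_a$ of non-vertex summands. We claim that $m\le V-1$.

For each simplex $\sigma$, the vectors $\hat a$, $a\in\sigma$, generate a subgroup of $\mathbb Z^{d+1}$. Its index $D_\sigma$ is $d!$ times the volume of the simplex, so $\sum_\sigma D_\sigma=V$. If $m\ge V$, then some simplex $\sigma$ contains at least $D_\sigma$ non-vertex summands $a_1,a_2,\dots$, counted with multiplicity.

Two of the partial sums $\hat a_1+\dots+\hat a_j$, $0\le j\le D_\sigma$, are congruent modulo the subgroup. Thus a nonempty subsum has an integer representation on $\sigma$. That representation is nonnegative, because the subsum lies in $C(\sigma)$ and $\sigma$ is a basis. Substituting it for the subsum lowers $m$, which proves the claim.

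Let $y=\sum_{a\notin E}z_a\hat a$. Then $x-y=\sum_{a\in E}z_a\hat a$ has a $b$-admissible representation on $E$. To apply Lemma 3, we check that

$$p:=x-y-r_E\Delta\,\hat b\in C(E).$$

The cone $C(E)$ is defined by the inequalities $g\ge0$, one for each facet $F$, where $g$ is the linear form with $g(\hat a)=g_F(a)$.

- If $g(\hat b)=0$, then $g(p)=\sum_{a\in E\setminus\{b\}}z_a\,g(\hat a)\ge0$.
- If $g(\hat b)>0$, then $g(\hat a)\le\kappa(E)g(\hat b)$ for every $a\in A$, since $g_F$ attains its maximum on $H$ at a vertex. Together with (4), this gives $g(p)\ge(t-\kappa(E)m-r_E\Delta)\,g(\hat b)\ge0$.

Lemma 3 with $B=E$ now gives a nonnegative integer representation of $x-y$. Adding back the summands of $y$ shows that $v\in NA$. ∎

## 4. Two by-products

Order $\mathbb Z^A$ lexicographically. Call $n\in\mathbb Z_{\ge0}^A$ *reduced* if there is no integer relation $w<_{\rm lex}0$ with $n+w\ge0$. A point with a nonnegative integer representation has exactly one reduced representation, namely the lexicographically least one. So, as in Nathanson and Ruzsa [13], $|NA|$ is the number of reduced vectors with coordinate sum $N$.

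Lemma 2 gives a sharper form of (3), without the Mann–Dickson lemma or the inclusion–exclusion used in [7].

**Theorem 4.** $N_{\rm Kh}(A)\le|A|\,r_A\Delta-|A|+1$.

*Proof.* Put $K=r_A\Delta$, and define the truncation $\bar n$ of $n$ by $\bar n_a=\min(n_a,K)$. We claim that $n$ is reduced if and only if $\bar n$ is.

A relation witnessing that $\bar n$ is not reduced also works for $n$. Conversely, suppose that $n$ is not reduced, and take a shortest witness $w$. If $\|w\|_\infty>K$, then Lemma 2 splits $w$ as a sum of two shorter integer relations $u$ and $w-u$, both between $0$ and $w$. One of them is lexicographically negative and is therefore a shorter witness. So $\|w\|_\infty\le K$. This gives $\bar n+w\ge0$ and proves the claim.

Fix a reduced $\tau\in\{0,\dots,K\}^A$, with coordinate sum $s$ and with exactly $j$ coordinates equal to $K$. The vectors $n$ with $\bar n=\tau$ and coordinate sum $N$ correspond to the ways of writing $N-s$ as an ordered sum of $j$ nonnegative integers. For $N>s-j$, their number is a polynomial in $N$. It is $0$ if $j=0$, and otherwise it is

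$$\frac1{(j-1)!}\prod_{i=1}^{j-1}(N-s+i),$$

which correctly vanishes when $s-j<N<s$.

Since $s-j\le|A|(K-1)$, summing over $\tau$ shows that $|NA|$ is a rational polynomial in $N$ for $N>|A|(K-1)$. Its degree is at most $d$, because $|NA|=O_A(N^d)$. ∎

The authors of [7] guess that $N_{\rm Str}(A)\le V$, and they deduce from (2) the bound $(d+1)(|E|-d)V^2$. We do not prove their guess. However, since $\Delta\le V$, the next bound is within a logarithmic factor of it in each fixed dimension. It uses the sparsity argument of Eisenbrand and Shmonin [4]. The idea of combining sparsity with proximity comes from Lee, Paat, Stallknecht and Xu [10].

**Theorem 5.** $N_{\rm Str}(A)\le(d+1)(4d+4+2\log_2V)\,\Delta$.

*Proof.* Take $v,x,t,\sigma_0,b,z$ as at the start of Section 3. Let $n$ be the reduced representation of $x-z_b\hat b$, with support $S$ of size $s$.

The $2^s$ subset sums of $\{\hat a:a\in S\}$ are distinct. Otherwise there would be a nonzero relation $w$ on $S$ with entries in $\{0,\pm1\}$. Then $n\pm w\ge0$, so $n$ would not be reduced.

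Each subset sum is a lattice point of some $C(\sigma)$ with last coordinate at most $s$. In its representation on $\sigma$, there are at most $D_\sigma$ possibilities for the fractional parts and $\binom{s+d+1}{d+1}$ for the integer parts. Hence

$$2^s\le V\binom{s+d+1}{d+1}\le V\,4^{d+1}(4/3)^s,$$

where the last step takes one term in the expansion of $(\tfrac14+\tfrac34)^{s+d+1}=1$. Since $3/2>\sqrt2$, it follows that $s\le4d+4+2\log_2V$.

The set $B=S\cup\sigma_0$ is spanning and has $r_B\le s$. Adding $z_b$ to the $b$-coordinate of $n$ gives a $b$-admissible representation of $x$ on $B$. By (4) and Lemma 3, we have $v\in NA$ whenever $t\ge s\Delta$. ∎
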